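# Games for Homotopy Type Theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a game semantics for dependent type theory with $1$-, $\Sigma$-, $\Pi$- and $\mathsf{Id}$-types and function extensionality. A move is a point of a cell in a higher-order cell complex, and a winning strategy is an innocent strategy that varies piecewise linearly with such points. We prove that these games form the free locally cartesian closed $\infty$-category on their ground types.

It follows that the model is fully complete at every type, with identity types in arbitrary positions: the space of proofs is homotopy equivalent to the space of winning strategies. Relative to one fixed ambient game, the same holds at all types of homotopy type theory with a cumulative hierarchy of univalent universes.

## 1 Introduction

In type theory with identity types, the proofs of a type form a space. Its points are terms, its paths are proofs of equality, and so on upwards. This is the starting point of homotopy type theory (HoTT) [21]. The rules generate these spaces but say little about what they are. Two extreme cases have good descriptions. At simple types, proofs are Böhm trees, or innocent strategies [5,6]. Contexts consisting only of points and paths correspond to finite cell complexes. The general case mixes the two, since a hypothesis may take functions as arguments, demand equations between them, and return a higher path.

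Game semantics describes a proof by the dialogues it can hold with its environment. Abramsky, Jagadeesan and Vákár [1] gave the first such semantics for dependent types. Their model validates uniqueness of identity proofs (UIP). It is fully complete at types with no identity type or with a single strictly positive one. They left open definability for the whole hierarchy, and set the goal of a game semantics for HoTT that reflects both the spatial and the temporal side of identity. Later work added universes [2,24] and groupoid structure [23], and there is a related groupoidal realizability [17]. As far as we know, none of these models is fully complete for higher identity types.

Our idea is to let a move be a *point of a cell*. Player must respond continuously, and as a move reaches the boundary of its cell it turns into the play prescribed by the attaching map. No moves are needed for path composition, transport or the eliminator $J$: all of these become reparametrizations.

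We borrow several tools. Cells with prescribed boundary are extension types [14]. The closest precedent is the normalization theorem of Sterling and Angiuli for cubical type theory [18], whose stabilized neutral terms suggested the boundary premise in our rule (Call). Their normal forms retain explicit Kan operations and concern judgmental equality. Uemura [20] uses normalization for $\infty$-type theories to prove coherence theorems. Our transport lemma adapts an argument of Strøm [19], and our gluing argument follows Lafont [10] and Shulman [16].

We abbreviate "locally cartesian closed" to *lcc*. The results are as follows.

- **Games form the free lcc $\infty$-category on their ground types** (Theorem 4). This is the main theorem. We know of no earlier explicit description of this $\infty$-category.
- **The model is fully complete and faithful in every homotopical dimension** (Theorem 5). It compares with [1] as follows.

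| | Games of [1] | Cellular games |
|---|---|---|
| Ground types | finite | generic |
| UIP | holds | fails in every dimension |
| Function extensionality | fails | holds |
| Fully complete at | $\mathsf{Id}$-free types, or one strictly positive $\mathsf{Id}$ | all types |
| Equality captured | judgmental | propositional |

- **Full completeness extends to all types of HoTT with univalent universes** (Theorem 6).

Two limits should be stated. In Theorem 6 the universes and their univalence are supplied by cells of an ambient game, so we obtain a description of all proofs, but no new computation rule for univalence. Also, the passage from Theorem 4 to syntax uses the internal language theorems of [13], which assume enough inaccessible cardinals. Theorem 4 itself does not depend on them.

## 2 A Category of Cellular Games

Let $\mathbf{Poly}$ be the category of compact polyhedra and piecewise linear (PL) maps [15]. A *cover* of $P$ is a finite, possibly empty, family of subpolyhedra with union $P$. Given finitely many subpolyhedra of $P$ and PL maps on $P$, some triangulation makes the former subcomplexes and the latter affine on each simplex. We write $I=[0,1]$ and $D^m$ for the standard $m$-simplex, with $\partial D^0=\emptyset$. Fix a set of *atoms*.

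**Definition 1 (Arena).** Inductively, an *arena* is a finite list of *cells*. A cell $c$ consists of an atom $\alpha_c$, a standard simplex $D_c$, and an arena $A_c$ of *arguments*.

The *height* of an arena is its depth of nesting. We write $\Gamma.\Delta$ for concatenation and $\Delta_{<d}$ for the part of $\Delta$ before $d$. Cells serve as variables, and we leave renaming and weakening implicit.

**Definition 2 (Strategy).** Trees and strategies are defined by mutual induction.

- A *tree of sort $\alpha$ in $\Gamma$* is an expression $c\langle x;\sigma\rangle$. Here $c\in\Gamma$ has atom $\alpha$, $x$ is an interior point of $D_c$, and $\sigma$ is a strategy on $A_c$ in $\Gamma$.
- A *strategy $\sigma$ on $\Delta$ in $\Gamma$* assigns to each $d\in\Delta$ and each interior point $y$ of $D_d$ a tree $\sigma_d(y)$ of sort $\alpha_d$ in $\Gamma.A_d$.

Opponent opens with $(d,y)$. Player replies with the head $(c,x)$ of $\sigma_d(y)$. Opponent then chooses a point of an argument of $c$, and so on. The branches are the views of a total innocent strategy with no infinite view [5,6].

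Equivalently, strategies are the long normal forms of the simply typed $\lambda$-calculus with products indexed by open simplices. They compose by hereditary substitution [22]. For $\sigma$ on $\Delta$,

$$c\langle x;\tau\rangle[\sigma]=\begin{cases}\sigma_c(x)\,[\tau[\sigma]]&c\in\Delta,\\ c\langle x;\tau[\sigma]\rangle&c\notin\Delta.\end{cases}\tag{1}$$

This is a recursion on the height of $\Delta$ and then on the tree. The *copycat* strategy is $\eta_d(y)=d\langle y;\eta\rangle$. We use the usual associativity and unit laws of substitution, whose inductive proofs are unaffected by infinite branching.

Next we attach the cells. Attaching maps change under substitution, so we must allow them to vary with a parameter.

**Definition 3 (Pregame).** A *pregame over a polyhedron $P$ in context $\Gamma$* is an arena $\Delta$ with, for each $d\in\Delta$:

- a pregame structure on $A_d$ over $P$ in context $\Gamma.\Delta_{<d}$;
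- an *attaching map* $\partial_d$, a function from $P\times\partial D_d$ to trees of sort $\alpha_d$ in $\Gamma.\Delta_{<d}.A_d$.

From now on, trees and strategies are functions of a parameter $p\in P$, which we usually suppress. Substitution, and restriction along maps into $P$, act pointwise. For boundary points $x\in\partial D_c$ and $y\in\partial D_d$ we put

$$c\langle x;\tau\rangle:=\partial_c(x)[\tau],\qquad \bar\sigma_d(y):=\partial_d(y)[\sigma_{<d}],$$

and we put $\bar\sigma_d=\sigma_d$ in the interior. By associativity, (1) holds for all $x\in D_c$, with $\bar\sigma_c$ in place of $\sigma_c$.

**Definition 4 (Continuity).** Let $\Gamma$ be a pregame over $P$ in the empty context, and $\Delta$ a pregame in context $\Gamma$. The relations $P\mid\Gamma\vdash t$ and $P\mid\Gamma\vdash\sigma:\Delta$, read "is *continuous*", are generated by three rules.

- **(Paste)** If $(P_i)$ covers $P$ and $P_i\mid\Gamma\vdash t$ for all $i$, then $P\mid\Gamma\vdash t$.
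- **(Call)** Let $c\in\Gamma$, let $x:P\to D_c$ be PL, and let $t=c\langle x;\sigma\rangle$. If $P\mid\Gamma\vdash\sigma:A_c$ and $x^{-1}(\partial D_c)\mid\Gamma\vdash t$, then $P\mid\Gamma\vdash t$.
- **(Args)** If $P\times D_d\mid\Gamma.A_d[\sigma_{<d}]\vdash\bar\sigma_d$ for all $d\in\Delta$, then $P\mid\Gamma\vdash\sigma:\Delta$.

Derivations are finite and are not part of the data. Continuity is a property of a function on $P$.

**Definition 5 (Game).** A pregame $\Delta$ in context $\Gamma$ is a *game* if, for all $d\in\Delta$, $A_d$ is a game in context $\Gamma.\Delta_{<d}$ and $P\times\partial D_d\mid\Gamma.\Delta_{<d}.A_d\vdash\partial_d$. A game is *closed* if $P$ is a point and $\Gamma$ is empty. A *winning strategy* is a continuous strategy over a point.

**Lemma 1 (Structural Rules).**

(a) *Continuity is preserved by weakening and by restriction along PL maps, with no increase in the height of derivations.*

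(b) *If $P\mid\Gamma\vdash\sigma:\Delta$ and $P\mid\Gamma.\Delta.\Theta\vdash t$, then $P\mid\Gamma.\Theta[\sigma]\vdash t[\sigma]$. The same holds for strategies in place of $t$.*

(c) *If $\Delta$ is a game in context $\Gamma$, then $P\mid\Gamma.\Delta\vdash\eta:\Delta$.*

*Proof.* For (a), pull back the whole derivation.

For (b), use induction on the height of $\Delta$ and then on the derivation. The rules (Paste), (Args), and (Call) with $c\notin\Delta$ commute with substitution by (1). Suppose that $t=c\langle x;\tau\rangle$ with $c\in\Delta$. By the inner induction, $\tau[\sigma]$ is continuous on $A_c[\sigma_{<c}]$. Restricting $\bar\sigma_c$ along the graph of $x$ and weakening shows that $\bar\sigma_c(x)$ is continuous in $\Gamma.\Theta[\sigma].A_c[\sigma_{<c}]$. Since $A_c$ is lower than $\Delta$, the outer induction shows that $t[\sigma]=\bar\sigma_c(x)[\tau[\sigma]]$ is continuous.

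For (c), use induction on height. We have $\bar\eta_d(y)=d\langle y;\eta\rangle$ on all of $D_d$, and on the boundary this is $\partial_d$. So (Call) applies. ∎

In particular, games are stable under restriction and under continuous substitution.

**Theorem 1 (Category of Games).** *Closed games form a simplicial category $\mathcal G$, where*
$$\mathcal G(\Gamma,\Delta)_n=\{\sigma\ :\ D^n\mid\Gamma\vdash\sigma:\Delta\}.$$
*If $K$ is an ordered triangulation of $P$, then maps $K\to\mathcal G(\Gamma,\Delta)$ are exactly the continuous $P$-families of strategies.*

This is immediate from Lemma 1 and (Paste). We write $\alpha$ also for the game with one $0$-cell of atom $\alpha$ and no arguments.

**Example 1.** For a subcomplex $K\subseteq D^m$, let $\alpha^K$ have one cell without arguments for each face of $K$, attached in the evident way. Trees in $\alpha^K$ are the points of $K$, and continuous families are the PL maps into $K$. So $\mathcal G(\alpha^{\partial D^{n+1}},\alpha)$ is an $n$-sphere. At the other extreme, if all cells have dimension $0$, then continuous families are locally constant, and we recover the innocent model of simple types.

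**Example 2.** Take functions $f,g:\alpha\to\alpha$, a $1$-cell $H$ with argument $b:\alpha$ and endpoints $f(b),g(b)$, and a functional $\Phi:(\alpha\to\alpha)\to\alpha$. Let $e$ be a $1$-cell from $\Phi(f)$ to $\Phi(g)$. Player wins on $e$ as follows.

| | Move | Meaning |
|---|---|---|
| O | $(e,t)$ | asks for the path at $t\in(0,1)$ |
| P | $\Phi$ | calls the functional |
| O | $k$ | asks for its argument $k$ at a new point $a$ |
| P | $(H,t)$ | calls the homotopy at $t$ |
| O | $b$ | asks for the argument of $H$ |
| P | $a$ | returns the new point |

At $t=0$ and $t=1$ the fourth move becomes a call of $f$ or $g$. This is function extensionality.

**Example 3.** Take a point $x:\alpha$ and a $1$-cell $h:\Pi_{a:\alpha}\mathsf{Id}(a,a)$. A tree is a finite sequence of calls of $h$ at points of $(0,1)$, ending in $x$. A call disappears when its point reaches $0$ or $1$. This is James's model of $\Omega S^2$ [7]. Thus the temporal order of calls already produces the homotopy groups of the $2$-sphere.

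## 3 Semantic Type Formers

A *display* is a projection $\Gamma.\Delta\to\Gamma$. We first show that displays admit transport, although the games contain no moves for it.

**Lemma 2 (Transport).** *Let $\Gamma$ be a game over $P$, and let $\Delta$ be a game over $P\times I$ in context $\Gamma$. Every continuous strategy on $\Delta$ over $P\times\{0\}$ extends continuously to $P\times I$.*

*Proof.* Use induction on the height of $\Delta$, treating its cells in order. Suppose $\sigma_{<d}$ has been extended, and write $A_{p,t}$ for the game $A_d[\sigma_{<d}]$ at $(p,t)$.

Apply the induction hypothesis over $P\times I$, in the context $\Gamma_p.A_{p,t}$, to the game $A_{p,\max(t-s,0)}$, where $s\in I$ is a new parameter. Starting from the copycat, we obtain a continuous family
$$\Gamma_p.A_{p,t}\vdash\rho(p,t,s):A_{p,\max(t-s,0)},\qquad \rho(p,t,0)=\eta .$$

Put $R=(\{0\}\times D_d)\cup(I\times\partial D_d)$. The given $\bar\sigma_d$ and the family $\partial_d[\sigma_{<d}]$ paste to a continuous family $u$ of trees over $P\times R$. Choose a PL retraction $(t,y)\mapsto(t',y')$ of $I\times D_d$ onto $R$. Replacing $t'$ by $\min(t',t)$, we may assume $t'\le t$. Define
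$$\bar\sigma_d(p,t,y)=u(p,t',y')\,[\rho(p,t,t-t')].$$
This is continuous by Lemma 1, and it equals $u$ on $P\times R$. ∎

A simplex with a horn is PL homeomorphic to a pair $(P\times I,P\times\{0\})$. Hence displays induce Kan fibrations on hom-objects, and all $\mathcal G(\Gamma,\Delta)$ are Kan complexes. Let $\mathcal G_\infty$ be the homotopy coherent nerve of $\mathcal G$. It has the following structure.

**(A)** The empty game is terminal. The pullback of $\Gamma.\Delta\to\Gamma$ along $\sigma:\Gamma'\to\Gamma$ is $\Gamma'.\Delta[\sigma]$. Indeed, on hom-objects this is a strict pullback of a Kan fibration.

**(B)** By (Paste) and Theorem 1, $\alpha^K$ is the cotensor of $\alpha$ by $K$. Write $b_m$ for the display $\alpha^{D^m}\to\alpha^{\partial D^m}$.

**(C)** Let $d$ be an $m$-cell in context $\Gamma$. Let $E_d\to\Gamma.A_d$ be the pullback of $b_m$ along $\partial_d$. Then $\Gamma.d$ is the dependent product of $E_d$ along $\Gamma.A_d\to\Gamma$, with evaluation $d\langle-;\eta\rangle$. To see this, fix $\sigma:\Gamma'\to\Gamma$. The fibre of $\mathcal G(\Gamma',\Gamma.d)$ over $\sigma$ and the corresponding fibre of $\mathcal G(\Gamma'.A_d[\sigma],E_d)$ are the same simplicial set, namely the continuous extensions of $\partial_d[\sigma]$ to $D^m$. Both are fibres of Kan fibrations.

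**Theorem 2 (Type Formers).** *The $\infty$-category $\mathcal G_\infty$ is lcc, and every morphism is equivalent over its codomain to a display. A functor from $\mathcal G_\infty$ to an lcc $\infty$-category is lcc as soon as it preserves the structure in* (A) *and* (C).

*Proof.* We compute in presheaves on $\mathcal G_\infty$. Let $\mathcal D$ be the class of maps between games that are equivalent to displays. It is closed under composition and pullback.

We use the distributive law, which holds in any lcc $\infty$-category:
$$\big(\Pi_f(g\circ h)\to\Pi_f(g)\big)\ \simeq\ \Pi_{f'}(\varepsilon^*h).\tag{2}$$
Here $f'$ is the pullback of $f$ to $\Pi_f(g)$, and $\varepsilon$ is evaluation.

By (C), the product along a display $\Gamma.\Delta\to\Gamma$ of a single cell $d$ is the single cell with arguments $\Delta.A_d$ and the same attaching map. By (2) and induction on length, $\mathcal D$ is closed under products along maps in $\mathcal D$.

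Now consider the maps in $\mathcal D$ whose relative diagonal is also in $\mathcal D$.

- They include $b_m$. Indeed, $b_m$ is equivalent to $\alpha\to\alpha^{S^{m-1}}$, whose diagonal is $\alpha\to\alpha^{S^m}$, which is equivalent to $b_{m+1}$.
- They are closed under pullback. They are closed under composition, since the diagonal of $g\circ h$ is a composite of the diagonal of $h$ and a pullback of the diagonal of $g$.
- They are closed under $\Pi_f$ for $f\in\mathcal D$, by (2) with $h$ a diagonal.

By (C), they include all displays. Any map $\Gamma\to\Delta$ is a pullback of the diagonal of $\Delta$ followed by the display $\Gamma\times\Delta\to\Delta$, so it lies in $\mathcal D$. Thus $\mathcal G_\infty$ is lcc. The last claim follows because all pullbacks and products were obtained from (A) and (C), using $\Pi_f\Pi_g\simeq\Pi_{fg}$ and (2). ∎

So $\Sigma$ is concatenation, $\Pi$ adds arguments, and $\mathsf{Id}_\alpha(a,b)$ is a $1$-cell with endpoints $a$ and $b$.

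## 4 Evaluating Strategies

We now evaluate strategies in any topos in which polyhedra can be pasted. Fix a topos $\mathcal E$, objects $X_\alpha$, and a functor $\mathbf{Poly}\to\mathcal E$ that preserves finite limits and takes covers to jointly epic families. We omit this functor from the notation and use the internal language of $\mathcal E$.

Objects of $\mathcal E$ need not be determined by their points. So we must prove that the value of a family does not depend on how its continuity was derived.

**Definition 6 (Semantic Game).** A *semantic game* $\hat\Delta$ with arena $\Delta$ over an object $B$, and its total object $B.\hat\Delta\to B$, are defined recursively. For the empty arena the total object is $B$. To add a cell $d$ to $\hat\Delta$, one gives a semantic game $\hat A_d$ over $B.\hat\Delta$ and a map $\hat\partial_d:B.\hat\Delta.\hat A_d\times\partial D_d\to X_{\alpha_d}$. The new total object has, over $b\in B.\hat\Delta$, the fibre
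$$\big\{\,f_d\in\textstyle\prod_{a\in\hat A_d(b)}X_{\alpha_d}^{D_d}\ :\ f_d(a)|_{\partial D_d}=\hat\partial_d(b,a)\text{ for all }a\,\big\}.$$

**Definition 7 (Value).** Let $\Gamma$ be a pregame over $P$, and let $\hat\Gamma$ be a semantic game over $P$ with the same arena. We define relations $t\Downarrow\hat t$, for maps $\hat t:P.\hat\Gamma\to X_\alpha$, and $\sigma\Downarrow\hat\sigma$, for sections $\hat\sigma$ of a semantic game $\hat\Delta$ over $P.\hat\Gamma$. They are generated by the rules of Definition 4, decorated as follows.

- In (Paste), $t\Downarrow\hat t$ holds on each $P_i$.
- In (Call), $\sigma\Downarrow\hat\sigma$ and $\hat t=f_c(\hat\sigma)(x)$, and $t\Downarrow\hat t$ holds on $x^{-1}(\partial D_c)$.
- In (Args), $\bar\sigma_d\Downarrow\hat\sigma_d$ holds in $\hat\Gamma.\hat A_d[\hat\sigma_{<d}]$ over $P\times D_d$, where $\hat\sigma_d$ is the uncurried $d$-component of $\hat\sigma$.

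For games, $\Delta\Downarrow\hat\Delta$ means that $A_d\Downarrow\hat A_d$ and $\partial_d\Downarrow\hat\partial_d$ for all $d$.

Lemma 1 holds for $\Downarrow$. Restriction, weakening and substitution act on values by the corresponding operations of $\mathcal E$. If $\Delta\Downarrow\hat\Delta$, then $\eta$ has the generic section as a value. The proof is unchanged, because the two cases of (1) are matched by
$$f_c(\hat\tau)(x)[\hat\sigma]=\hat\sigma_c(x)[\hat\tau[\hat\sigma]]\quad(c\in\Delta),\qquad f_c(\hat\tau)(x)[\hat\sigma]=f_c(\hat\tau[\hat\sigma])(x)\quad(c\notin\Delta).$$

**Lemma 3 (Uniqueness).** *Let $t\Downarrow\hat t$ and $t'\Downarrow\hat t'$ over $P$, for the same $\hat\Gamma$ and possibly different pregames. If $t=t'$ on a dense subset of $P$, then $\hat t=\hat t'$.*

*Proof.* Use induction on the sum of the heights of the two derivations. Triangulate $P$ so that the covers in their last rules consist of subcomplexes and the maps $x,x'$ in their last rules are affine on simplices. The maximal simplices cover $P$, and a dense subset of $P$ is dense in each of them. So we may restrict to a maximal simplex $Q$.

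If either derivation ends in (Paste), then $Q$ lies in a member of the cover, and we use that premise. If either ends in (Call) with $x(Q)\subseteq\partial D_c$, we use the boundary premise. In both cases the height drops.

Otherwise $t=c\langle x;\sigma\rangle$ and $t'=c'\langle x';\sigma'\rangle$. Being affine, $x$ and $x'$ send the interior of $Q$ into the interiors of their simplices. Comparing trees on a dense subset of $Q$ gives $c=c'$, $x=x'$ and $\sigma=\sigma'$ there. Hence $x=x'$ on $Q$, and $\bar\sigma_d=\bar\sigma'_d$ on a dense subset of $Q\times D_d$ for each $d\in A_c$.

Take these $d$ in order. Once $\hat\sigma_{<d}=\hat\sigma'_{<d}$, the two semantic contexts for $d$ agree, and the induction hypothesis gives $\hat\sigma_d=\hat\sigma'_d$. Thus $\hat t=\hat t'$. ∎

**Theorem 3 (Evaluation).** *Every game and every continuous family has a unique value. In particular, closed games give objects $\hat\Gamma$, and continuous $P$-families $\Gamma\to\Delta$ give maps $P\times\hat\Gamma\to\hat\Delta$. This is natural in $P$ and preserves identities and composition. It preserves the pullbacks* (A) *and products* (C)*, and it sends $\alpha^K$ to $X_\alpha^K$.*

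*Proof.* Uniqueness follows from Lemma 3. For existence, assume $\Gamma\Downarrow\hat\Gamma$, and also $\Delta\Downarrow\hat\Delta$ in the case of a strategy on $\Delta$. Use induction on the derivation of continuity.

In (Paste), the values on the $P_i$ agree on intersections by Lemma 3. They glue because $P$ is the union of the $P_i$ in $\mathcal E$.

In (Call), take a value $\hat\sigma$ and put $\hat t=f_c(\hat\sigma)(x)$. On $x^{-1}(\partial D_c)$, substitution gives $t=\partial_c(x)[\sigma]\Downarrow\hat\partial_c(x)[\hat\sigma]$. This value is the restriction of $\hat t$, by Definition 6.

In (Args), construct the $\hat\sigma_d$ in order. Substitution gives $A_d[\sigma_{<d}]\Downarrow\hat A_d[\hat\sigma_{<d}]$, so $\bar\sigma_d$ has a value $\hat\sigma_d$. On the boundary, $\bar\sigma_d$ also has the value $\hat\partial_d[\hat\sigma_{<d}]$. By Lemma 3 these agree, so $\hat\sigma_d$ satisfies the condition in Definition 6.

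Games now have values by recursion on Definition 5. The remaining claims follow from the decorated Lemma 1, uniqueness and Definition 6. For $\alpha^K$ we use that $K$ is the union of its faces. ∎

## 5 Games Are Free

**Theorem 4 (Freeness).** *For every lcc $\infty$-category $\mathcal C$, evaluation at the atoms is an equivalence from the space of lcc functors $\mathcal G_\infty\to\mathcal C$ to the space of atom-indexed families of objects of $\mathcal C$.*

We deduce this from an induction principle.

**Proposition 1 (Induction).** *Let $F:\mathcal C\to\mathcal G_\infty$ be an lcc functor with $\mathcal C$ small, and let equivalences $Fx_\alpha\simeq\alpha$ be given. Then there is an lcc functor $s:\mathcal G_\infty\to\mathcal C$ with $s\alpha\simeq x_\alpha$, and an equivalence $Fs\simeq\mathrm{id}$ extending the given ones.*

*Proof of Theorem 4.* Small lcc $\infty$-categories with an atom-indexed family of objects form an $\infty$-category with finite limits, computed on underlying $\infty$-categories. By Proposition 1, every map into $\mathcal G_\infty$ there has a section.

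Let $K$ be a finite complex, possibly empty. A map $K\to\mathrm{Map}(\mathcal G_\infty,\mathcal C)$ is a map $\mathcal G_\infty\to\mathcal C^K$. A section of $\mathcal G_\infty\times_{\mathcal C^K}\mathcal C\to\mathcal G_\infty$ shows that it is homotopic to a constant map. So $\mathrm{Map}(\mathcal G_\infty,\mathcal C)$ is contractible, which is the claim. ∎

*Proof of Proposition 1.* We will evaluate games in a topos obtained by gluing, and show that the values are representable presheaves on $\mathcal C$.

**Step 1: presheaves with polyhedra.** Present $F$ by a simplicial functor $\mathbb C=\mathfrak C[\mathcal C]\to\mathcal G$. Let $\mathcal M$ be the topos of simplicial functors from $\mathbb C^{op}$ to simplicial sheaves on $\mathbf{Poly}$. An object $T$ has a simplicial set $T(c,P)$ for each $c\in\mathbb C$ and each polyhedron $P$. Polyhedra embed in $\mathcal M$ as representable sheaves.

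Give simplicial sheaves Joyal's model structure [8], and give $\mathcal M$ the injective structure. Its cofibrations are the monomorphisms. It presents the $\infty$-category $\mathcal H$ of functors from $\mathcal C^{op}$ to hypercomplete sheaves on $\mathbf{Poly}$ [11, 4.2.4.4 and 6.5.2.14]. We need three facts.

**(M1)** Call a map *Kan* if it is a Kan fibration at each $(c,P)$. Fibrations are Kan. Since sheafification is left exact, pullbacks of Kan maps are homotopy pullbacks. So for Kan $f$, the functor $f^*$ is left Quillen, and $\Pi_f$ takes a fibration to a fibration representing the dependent product in $\mathcal H$. Also, products preserve weak equivalences, so the pullback-exponential of a fibration by a monomorphism is a fibration.

**(M2)** Call $T\in\mathcal H$ *constant* if every map $T(c,P)\to T(c,P\times I)$ is an equivalence. For such $T$ there is a natural map
$$T(c,P)\longrightarrow\lim_{D^n\to P}T(c,D^n)\simeq\mathrm{Map}(P,T(c,\mathrm{pt})),$$
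where the limit is over the PL singular simplices of $P$. This map is an equivalence when $P$ is a simplex or empty. Both sides send binary unions to pullbacks, so it is an equivalence for all $P$.

Conversely, $P\mapsto\mathrm{Map}(P,Z)$ is a constant sheaf for every space $Z$. It is hypercomplete, being the limit of the truncated sheaves $\mathrm{Map}(-,\tau_{\le n}Z)$. Thus evaluation at the point identifies the constant objects with $\mathrm{Psh}(\mathcal C)$.

Constant objects are those orthogonal to all projections $Z\times I\to Z$ in $\mathcal H$. These projections are stable under pullback. Hence constant objects are closed under limits, and under dependent products along maps between constant objects.

**(M3)** Call $T\in\mathcal M$ *good* if $(c,P)\mapsto T(c,P)$ is already a constant hypercomplete sheaf, without fibrant replacement. *If $T\to B$ is a fibration, $B$ is good, and $T$ is constant in $\mathcal H$, then $T$ is good.*

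Indeed, a fibrant replacement $B\to B'$ is a levelwise equivalence. Factor $T\to B'$ as a trivial cofibration followed by a fibration $T'\to B'$. Then $T\to B\times_{B'}T'$ is a weak equivalence between fibrations over $B$, hence a simplicial homotopy equivalence. So $T\to T'$ is a levelwise equivalence.

**Step 2: gluing.** Consider the site whose objects are pairs $(P,\Gamma)$, with $\Gamma$ a game over $P$ in the empty context. A morphism $(P',\Gamma')\to(P,\Gamma)$ is a PL map $f$ together with a continuous $\sigma:f^*\Gamma$ in context $\Gamma'$. Covers come from covers of $P$. Let $\mathcal S$ be its sheaf topos. By (Paste), the representables $y(P,\Gamma)$ are sheaves.

Evaluate in $\mathcal S$, using $P\mapsto y(P,\emptyset)$ and $X_\alpha=y\alpha$. The pullback of $y(P,\Gamma.A_d)\times D_d$ along a morphism $(f,\sigma)$ is $y(P'\times D_d,\Gamma'.A_d[\sigma])$. Maps from this object to $y\alpha$ are continuous families of trees. So Definition 6 reproduces $y(P,\Gamma.d)$. By induction on derivations, the value of each game and each family is its Yoneda image.

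Define a limit-preserving functor $N:\mathcal S\to\mathcal M$ by
$$(NT)(c,P)_n=T(P\times D^n,Fc),$$
and write $N\Gamma$ for $Ny\Gamma$. By Theorem 1, $N\Gamma(c,P)\cong\mathcal G(Fc,\Gamma)^K$ for any ordered triangulation $K$ of $P$. So $N$ takes displays to Kan maps. By the argument of (M2), $N\Gamma$ is good and represents the presheaf
$$\nu\Gamma=\mathrm{Map}(F-,\Gamma).$$

Let $\mathcal E$ be the Artin gluing along $N$. Its objects are the maps $T'\to NT$ with $T\in\mathcal S$ and $T'\in\mathcal M$. It is a topos, its finite limits and colimits are componentwise, and its projection to $\mathcal S$ is logical. Send a polyhedron $K$ to the evident map $K\to Ny(K,\emptyset)$. For $X_\alpha$, choose a fibration $R\alpha\to N\alpha$ representing the map $y(x_\alpha)\to\nu\alpha$ given by $Fx_\alpha\simeq\alpha$. By (M3), $R\alpha$ is good.

Apply Theorem 3 to $\mathcal E$. Since the projection to $\mathcal S$ preserves values, the value of a closed game $\Gamma$ is a map $R\Gamma\to N\Gamma$.

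**Step 3: the values are good.** We show that every $R\Gamma$ is good, and that every *gap map*
$$R(\Gamma.\Delta)\to R\Gamma\times_{N\Gamma}N(\Gamma.\Delta)$$
is a fibration. The latter implies that $R\Gamma\to N\Gamma$ is a fibration and that $R$ takes displays to Kan maps. It suffices to add one cell $d$ at a time, by induction on the total number of cells, counted hereditarily. Put $A=\Gamma.A_d$ and $E=E_d$.

Since $N(\alpha^K)\cong(N\alpha)^K$, we have $R(\alpha^K)=(R\alpha)^K$. This is good, and by (M2) it represents the cotensor $y(x_\alpha)^K$. The gap map of $b_m$ is the pullback-exponential of $R\alpha\to N\alpha$ by $\partial D^m\subseteq D^m$, so it is a fibration. The gap map
$$RE\to M:=RA\times_{NA}NE$$
is a pullback of it. The objects $RE$ and $M$ are homotopy pullbacks of constant objects, hence constant.

Now put $W=R\Gamma\times_{N\Gamma}N(\Gamma.d)$. Let $f':W\times_{R\Gamma}RA\to W$ be the pullback of the Kan map $f:RA\to R\Gamma$. Evaluation induces a map $e:W\times_{R\Gamma}RA\to M$. The dependent product in $\mathcal E$ is given by
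$$R(\Gamma.d)=\Pi_{f'}(e^*RE)\longrightarrow W.\tag{3}$$
Indeed, a lift of a map $Z\to W$ to this object is a map $Z\times_{R\Gamma}RA\to RE$ over $M$, which is the required universal property.

By (M1), the map (3) is a fibration and computes the same dependent product in $\mathcal H$. By (M2), its domain is constant. By (M3), it is good.

**Step 4: the section.** Put $S\Gamma(c)_n=R\Gamma(c,D^n)_n$. An $n$-simplex of $\mathcal G(\Gamma,\Delta)$ has a value $D^n\times R\Gamma\to R\Delta$. Evaluating this at $\mathrm{id}_{D^n}$ makes $S$ a simplicial functor $\mathbb C^{op}\times\mathcal G\to\mathbf{sSet}$. Restricting families over $D^n\times D^n$ to the diagonal gives a map $S\Gamma(c)\to\mathcal G(Fc,\Gamma)$, simplicially natural in both variables.

We thus have a functor $S:\mathcal G_\infty\to\mathrm{Psh}(\mathcal C)$ and a transformation $S\to\nu$. Since $R\Gamma$ is good, $R\Gamma(-,\mathrm{pt})\to S\Gamma$ is a weak equivalence. So $S\Gamma$ is the presheaf that corresponds to $R\Gamma$ under (M2). In particular, $S$ preserves the structure (A).

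Call $\Gamma$ *represented* if $S\Gamma\simeq y(c)$ for some $c$ such that the induced map $Fc\to\Gamma$ is an equivalence. Since $F$ preserves finite limits, the empty game and all $\alpha^K$ are represented, and so are pullbacks (A) of represented games.

Suppose inductively that $\Gamma$ and $A$ are represented by $c$ and $a$. Then $E$ is represented too, say by $b$. By (2) and (3), there is a pullback in $\mathrm{Psh}(\mathcal C)$
$$S(\Gamma.d)\simeq W\times_{\Pi_fM}\Pi_f(SE).$$
Over a morphism $c'\to c$, the map $W\to\Pi_fM$ has fibre map
$$\mathrm{Map}_{/\Gamma}(Fc',\Gamma.d)\longrightarrow\mathrm{Map}_{/A}\big(F(c'\times_ca),E\big).$$
This is an equivalence, by (C) and because $F$ preserves pullbacks. Therefore evaluation induces an equivalence
$$S(\Gamma.d)\simeq\Pi_f(SE)\simeq y(\Pi_{a\to c}\,b).$$
The induced map $F(\Pi_{a\to c}\,b)\to\Gamma.d$ lies over $\Gamma$ and commutes with evaluation. So it is the comparison map for dependent products, which is an equivalence because $F$ is lcc.

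Hence every game is represented. Thus $S\simeq y\circ s$ for a functor $s$, and $S\to\nu$ gives an equivalence $Fs\simeq\mathrm{id}$. On atoms it is the given one, by the choice of $R\alpha$. We have shown that $s$ preserves (A) and (C), so $s$ is lcc by Theorem 2. ∎

## 6 Universes and Completeness Results

A *model* is a contextual category with $1$-, $\Sigma$-, $\mathsf{Id}$- and $\Pi$-types, with the $\eta$-rule for $\Pi$ and function extensionality. Its localization $LM$ at the homotopy equivalences is an lcc $\infty$-category. The *space of proofs* of a closed type $A$ is $\mathrm{Map}_{LM}(1,A)$. Its components are the closed terms of $A$ modulo propositional equality.

We use two known results.

**(I)** Assuming enough inaccessible cardinals, $L$ induces an equivalence from models, localized at the type-theoretic equivalences, to small lcc $\infty$-categories. This is [13, Thm. 5.33], which completes an argument of [12]. See also [3].

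**(II)** Models carry a left semi-model structure with these equivalences, in which all objects are fibrant and freely adjoining types is a cofibration. Span-equivalences in a model $M$ form a model $M^{\mathrm{Eqv}}$ with two strict projections to $M$ [9].

Let $\mathbb T$ be the syntactic model with one ground type for each atom. Generic dependent families can be expressed in it, as the fibres of a function out of a further atom.

**Theorem 5 (Full and Faithful Completeness).** *There is an equivalence $[\![-]\!]:L\mathbb T\to\mathcal G_\infty$ that fixes the atoms. So for every closed type $A$, the space of proofs of $A$ is homotopy equivalent to the space of winning strategies on $[\![A]\!]$. In particular:*

1. *every winning strategy on $[\![A]\!]$ is homotopic to $[\![t]\!]$ for some closed term $t:A$;*
2. *$[\![t]\!]$ and $[\![u]\!]$ are homotopic if and only if $\mathsf{Id}_A(t,u)$ is inhabited.*

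*Proof.* By (I), $\mathcal G_\infty\simeq LM$ for some model $M$. Choosing closed types of $M$ that represent the atoms gives a strict map $\mathbb T\to M$, and hence an lcc functor $[\![-]\!]$. Proposition 1 gives it an lcc section $s$ that fixes the atoms.

By (I) and the cofibrancy of $\mathbb T$, the endofunctor $s\circ[\![-]\!]$ is equivalent to $Le$ for a strict map $e:\mathbb T\to\mathbb T$. Choose span-equivalences between $\alpha$ and $e(\alpha)$. By freeness of $\mathbb T$, they lift $(\mathrm{id},e)$ to a strict map $\mathbb T\to\mathbb T^{\mathrm{Eqv}}$. The legs of the spans form a natural zigzag of equivalences between the two projections. So $Le\simeq\mathrm{id}$, and $s$ is inverse to $[\![-]\!]$. ∎

We turn to univalence. Following [13, Def. 3.1], a *universe hierarchy* in an lcc $\infty$-category is a sequence of maps $p_n:\tilde u_n\to u_n$ with the following properties, where $S_n$ is the class of pullbacks of $p_n$.

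- **(U1)** $p_n$ is univalent.
- **(U2)** $S_n$ contains $\mathrm{id}_1$ and is closed under composition, relative diagonals and dependent products.
- **(U3)** $p_n\in S_{n+1}$.
- **(U4)** $(u_n\to1)\in S_{n+1}$.
- **(U5)** Every morphism lies in some $S_n$.

A *model of HoTT* is a model with a cumulative hierarchy of univalent universes containing every type. Under the same assumption on cardinals, $L$ identifies the localized category of these with the $\infty$-category of lcc $\infty$-categories with a universe hierarchy [13, Thm. 5.30]. Let $\mathbb H$ be the initial model of HoTT, that is, its syntax.

**Theorem 6 (Full Completeness with Univalent Universes).** *There is a sequence of closed games $H_0,H_1,\dots$, each extending the one before, such that*
$$L\mathbb H\ \simeq\ \operatorname{colim}_n\ \mathcal G_\infty/H_n .$$
*Thus every closed type of HoTT is interpreted by a game in some context $H_n$. Its space of proofs is equivalent to the union, over $m\ge n$, of the spaces of winning strategies on that game in context $H_m$.*

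*Proof.* Take atoms $u_n$ and $\tilde u_n$. Given $p_n:\tilde u_n\to u_n$, condition (U1) is expressed by a proposition built from $\Pi$, $\Sigma$ and $\mathsf{Id}$. Under (U1), the statement $f\in S_n$ is expressed by the proposition
$$\textstyle\prod_{z}\sum_{a:u_n}\big(f^{-1}(z)\simeq p_n^{-1}(a)\big).$$
Conditions (U3) and (U4) have this form. So does (U2), because it suffices to test closure on the generic instances, over $1$, $u_n$ and $\sum_{a:u_n}(p_n^{-1}(a)\to u_n)$.

Let $H_n$ be the object of tuples $(p_0,\dots,p_n)$ satisfying those instances of (U1)–(U4) whose indices are at most $n$. By Theorem 2, we can choose the maps $H_{n+1}\to H_n$ to be displays. Let $\mathcal K$ be the colimit of the slices. It is also their colimit as lcc $\infty$-categories.

An lcc functor out of a slice $\mathcal G_\infty/H$ amounts to an lcc functor $\Phi$ out of $\mathcal G_\infty$ together with a point of $\Phi H$. By Theorem 4, lcc functors $\mathcal K\to\mathcal C$ therefore amount to sequences of maps in $\mathcal C$ satisfying (U1)–(U4).

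It remains to check (U5) in $\mathcal K$. Call $Z$ *small* if $Z\to1$ lies in some $S_n$. By (U2) and (U3), every map between small objects lies in some $S_n$, and small objects are closed under finite limits and dependent products. The atoms are small by (U2)–(U4). So the images of all closed games are small, by (A)–(C). Every object of $\mathcal K$ is a fibre of a map between such images, so it is small too.

Thus $\mathcal K$ is initial among lcc $\infty$-categories with a universe hierarchy. So is $L\mathbb H$, because localization preserves initial objects. The description of mapping spaces follows from Theorem 2. ∎

A constant of closed type is just one more hypothesis. Hence Theorem 6 persists, with further ambient cells, when countably many constants are added. Examples are resizing axioms, and inductive or higher inductive types with propositional computation rules.

For types that do not mention universes, the ambient game has no effect on provability.

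**Corollary 1.** *Let $A$ be a closed type of $\mathbb T$ in the atoms $\alpha_1,\dots,\alpha_k$. Then HoTT proves $\prod_{\alpha_1,\dots,\alpha_k:\mathcal U_0}A$ if and only if Player has a winning strategy on $[\![A]\!]$.*

*Proof.* A winning strategy gives a term by Theorem 5. Conversely, choose large inaccessibles $\kappa_0<\kappa_1<\cdots$. The presheaves on $\mathcal G_\infty$ that are $\kappa_n$-small for some $n$ carry a universe hierarchy, given by the object classifiers [11, §6.1.6]. Interpret the proof there and instantiate $\alpha_i$ by $y\alpha_i$. By Theorem 4, $A$ is then interpreted as $y[\![A]\!]$. A global point of this presheaf is a winning strategy. ∎

## 7 Future Work

The main remaining task is to make the universe a game on which Player wins univalence unaided. Concrete directions include:

- adding moves for type constructors and for gluing along equivalences, as in cubical type theory [4], and eliminating the ambient game;
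- treating the finite ground types of [1] directly, with answers as well as questions;
- turning Lemmas 2 and 3 into algorithms over rational polyhedra;
- computing the spaces of proofs of particular higher-order theories, such as the untyped $\lambda$-calculus with $\beta$ as a $1$-cell.
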